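# A direct proof of almost sure global well-posedness for the energy-critical wave equation on the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Oh and Pocovnicu proved that the defocusing energy-critical wave equation on $\mathbb T^d$, $d=3,4,5$, is almost surely globally well-posed for random data below the energy space. We give a short proof of the full theorem. We mollify the random free wave at a scale that depends on the amplitude of the solution. The energy and dilation identities then apply directly to the rough equation and exclude blow-up. No result about nonlinear wave equations is assumed.

## 1. Introduction

Let $d\in\{3,4,5\}$ and $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. Put
$$p=\frac{d+2}{d-2},\qquad F(\lambda)=|\lambda|^{p-1}\lambda,\qquad \Box=\partial_t^2-\Delta,$$
$$\mathcal H^s=H^s(\mathbb T^d)\times H^{s-1}(\mathbb T^d),\qquad X(I)=L^p(I;L^{2p}(\mathbb T^d)).$$
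Thus $p+1=2d/(d-2)$ is the Sobolev exponent. Data and solutions are real-valued, and $\|\cdot\|_r$ is the norm of $L^r(\mathbb T^d)$. The free propagator is
$$S(t)(f_0,f_1)=\cos(t|\nabla|)f_0+\frac{\sin(t|\nabla|)}{|\nabla|}f_1.$$

Let $g_{n,j}$ ($n\in\mathbb Z^d$, $j=0,1$) be mean-zero complex random variables with $g_{-n,j}=\overline{g_{n,j}}$. Let $\mathcal I$ contain exactly one element of each pair $\pm n\ne0$. Assume that the real variables $g_{0,j}$, $\operatorname{Re}g_{n,j}$, $\operatorname{Im}g_{n,j}$ ($n\in\mathcal I$, $j=0,1$) are independent, and that each such variable $\xi$ satisfies
$$\mathbb E e^{\gamma\xi}\le e^{c\gamma^2}\qquad(\gamma\in\mathbb R)$$
with a fixed $c$. The randomization of $(u_0,u_1)\in\mathcal H^s$ is
$$u_j^\omega=\sum_{n\in\mathbb Z^d}g_{n,j}(\omega)\,\widehat u_j(n)e^{in\cdot x}.$$

**Theorem 1** (Oh–Pocovnicu [OP17, Theorem 1.1]). *Let $s<1$, with $s>\frac12$ if $d=3$, $s>0$ if $d=4$, and $s\ge0$ if $d=5$. Let $(u_0,u_1)\in\mathcal H^s$ and $z(t)=S(t)(u_0^\omega,u_1^\omega)$. Almost surely, the problem*
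$$\Box u+F(u)=0,\qquad (u,u_t)|_{t=0}=(u_0^\omega,u_1^\omega)$$
*has a global solution with*
$$(u,u_t)\in(z,z_t)+C(\mathbb R;\mathcal H^1)\subset C(\mathbb R;\mathcal H^s),\qquad u-z\in L^p_{\rm loc}(\mathbb R;L^{2p}).$$
*The solution is unique in this class.*

This is the uniqueness class specified in [OP17, Remark 1.3].

### Previous work

Burq and Tzvetkov [BT14] proved the analogous theorem for the energy-subcritical cubic equation on $\mathbb T^3$. Burq, Thomann and Tzvetkov [BTT] obtained global weak solutions on $\mathbb T^4$, without uniqueness. The Euclidean analogues of Theorem 1 are due to Pocovnicu [P] for $d=4,5$ and to Oh and Pocovnicu [OP16] for $d=3$.

The proof in [OP17], with the parts it imports from [P, OP16], has four layers:

1. Global well-posedness on $\mathbb R^d$, together with the stronger fact that global space-time norms are bounded by a function of the energy (see [BG, N]).
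2. A long-time perturbation theory built on that bound.
3. For $d=3$, a Littlewood–Paley energy estimate for frequency-truncated solutions, followed by removal of the truncation.
4. A transfer of the random problem from $\mathbb T^d$ to $\mathbb R^d$ and back. This needs new probabilistic Strichartz estimates and finite speed of propagation for rough nonlinear solutions.

Brun, Li and Liu [BLL] later treated additive noise and all $d\ge3$ by the same scheme. I know of no earlier proof by a different route.

### What is new

The proof below uses none of these four layers as an input. It assumes only the linear Strichartz estimate, the Poincaré–Sobolev inequality and Kolmogorov's continuity criterion. It establishes the following deterministic statement.

**Theorem 2.** *Let $z:\mathbb R\times\mathbb T^d\to\mathbb R$. Suppose that on $[-T,T]\times\mathbb T^d$, for every $T$,*
$$z\in C^{1/2}\ \text{ if }d=3,\qquad z\in L^\infty\ \text{ if }d=4,\qquad z\in L^{10}\ \text{ if }d=5. \tag{Z}$$
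*Then for all initial data in $\mathcal H^1$ the equation*
$$\Box v+F(v+z)=0 \tag{1}$$
*has a unique solution with $(v,v_t)\in C(\mathbb R;\mathcal H^1)$ and $v\in L^p_{\rm loc}(\mathbb R;L^{2p})$.*

Here $C^{1/2}$ means Hölder continuity of order $\frac12$ in $(t,x)$. The function $z$ need not solve any equation. The case $z=0$ is the classical energy-critical theorem on the torus, which is therefore proved along the way.

The main new device is the potential in Lemma 3. It turns (1) into a wave equation with a $C^1$ potential and a forcing term controlled in $L^2$ by the energy. This gives the energy bound in one line. It also lets us run the non-concentration argument of Struwe, Grillakis and Shatah–Struwe [S, G, SS93, SS94] on (1) itself. We arrange that argument so that it needs neither boundary integrals on cones nor Strichartz estimates localized to cones.

The decomposition $u=z+v$ comes from [B, BT08], and the Gronwall argument for the energy of $v$ from [BT14].

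## 2. Theorem 2 implies Theorem 1

Let $Z=\sum g_{n,j}c_{n,j}$ be a finite sum with $c_{-n,j}=\overline{c_{n,j}}$. Independence gives $\mathbb Ee^{\gamma Z}\le\exp(2c\gamma^2\sum|c_{n,j}|^2)$. So $Z$ has Gaussian tails, and we get Khinchin's inequality
$$\|Z\|_{L^m(\Omega)}\le C_m\Big(\sum|c_{n,j}|^2\Big)^{1/2},\qquad 2\le m<\infty. \tag{2}$$
The variables $g_{n,j}$ have bounded second moments. Hence $(u_0^\omega,u_1^\omega)\in\mathcal H^s$ and $(z,z_t)\in C(\mathbb R;\mathcal H^s)$ almost surely.

Write $y=(t,x)$ and $\langle n\rangle=(1+|n|^2)^{1/2}$. Then
$$z(y)=\sum_{n,j}g_{n,j}\,\langle n\rangle^{-j}\widehat u_j(n)\,\phi_{n,j}(y),$$
where
$$\phi_{n,0}=\cos(t|n|)e^{in\cdot x},\qquad \phi_{n,1}=\langle n\rangle\frac{\sin(t|n|)}{|n|}e^{in\cdot x},\qquad \phi_{0,1}=t.$$
For $|t|\le T$ we have $|\phi_{n,j}|\le C_T$ and $|\nabla_y\phi_{n,j}|\le C_T\langle n\rangle$. Hence $|\phi_{n,j}(y)-\phi_{n,j}(y')|\le C_T\langle n\rangle^s|y-y'|^s$. By (2), the series converges in $L^m(\Omega)$, uniformly on $[-T,T]\times\mathbb T^d$, and there
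$$\|z(y)\|_{L^m(\Omega)}\le C,\qquad \|z(y)-z(y')\|_{L^m(\Omega)}\le C|y-y'|^s.$$

The first bound with $m=10$ and Fubini's theorem give (Z) for $d=5$.

If $s>0$, apply Kolmogorov's criterion to the second bound. Almost surely, $z$ agrees almost everywhere with a function that is Hölder continuous of every order below $s-(d+1)/m$. Taking $m$ large gives (Z) for $d=3,4$.

It suffices to consider integer $T$, so (Z) holds on a single event of probability one. On that event, apply Theorem 2 with zero data and set $u=z+v$. ∎

The rest of the paper proves Theorem 2. By time reversal, we consider only positive times.

## 3. Local theory

The Strichartz estimate [KT, Corollary 1.3] says that a free wave on $\mathbb R^d$ is bounded in $L^q_tL^r_x$ by the $\dot H^1\times L^2$ norm of its data, provided
$$q\ge2,\qquad 2\le r<\infty,\qquad \frac1q+\frac{d-1}{2r}\le\frac{d-1}4,\qquad \frac1q+\frac dr=\frac d2-1.$$
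We use the pair $(p,2p)$ and the pair
$$(q,r)=(4,12),\ (2,8),\ (2,5)\qquad\text{for } d=3,4,5\text{ respectively}.$$
In each case $q<p$ and $\frac{p-q}{p+1}+\frac qr=\frac12$. Hölder's inequality therefore gives
$$\|f\|_{2p}^p\le\|f\|_{p+1}^{p-q}\,\|f\|_r^q. \tag{3}$$

For $I=[t_0,t_1]$ of length at most one, we have on the torus
$$\|(w,w_t)\|_{L^\infty(I;\mathcal H^1)}+\|w\|_{X(I)}+\|w\|_{L^q(I;L^r)}\lesssim\|(w,w_t)(t_0)\|_{\mathcal H^1}+\|\Box w\|_{L^1(I;L^2)}. \tag{4}$$
For a free wave, the first term is bounded using Fourier series. For the other two, multiply the periodic data by a fixed cutoff equal to one on $[-\pi-1,\pi+1]^d$, and use the Euclidean estimate and linear finite speed of propagation. Duhamel's formula and Minkowski's inequality give the general case.

By (Z), $z\in X(I)$. Given data $\phi\in\mathcal H^1$ at time $t_0$, define
$$\Gamma v(t)=S(t-t_0)\phi-\int_{t_0}^t\frac{\sin((t-\tau)|\nabla|)}{|\nabla|}F(v+z)(\tau)\,d\tau.$$
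With all norms taken in $X(I)$, (4) and Hölder's inequality give
$$\|\Gamma v\|\le\|S(\cdot-t_0)\phi\|+C(\|v\|+\|z\|)^p,$$
$$\|\Gamma v-\Gamma\tilde v\|\le C(\|v\|+\|\tilde v\|+\|z\|)^{p-1}\|v-\tilde v\|.$$
The $X(I)$ norm of a fixed function tends to zero as $I$ shrinks. So for short $I$, the map $\Gamma$ is a contraction on a small ball of $X(I)$. Its fixed point solves (1), with $(v,v_t)\in C(I;\mathcal H^1)$ and $v\in L^q(I;L^r)$. The second inequality also shows that any two solutions with the same data at some time agree for a short time afterwards. This proves uniqueness.

Let $v$ be the maximal solution, defined on $[0,T)$. **Assume from now on that $T<\infty$.** It suffices to prove
$$v\in X([0,T)). \tag{5}$$
Indeed, (5) gives $F(v+z)\in L^1([0,T];L^2)$. By Duhamel's formula, $(v,v_t)$ then has a limit in $\mathcal H^1$ at time $T$. The solution continues beyond $T$, a contradiction.

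Below, constants may depend on $z$, $T$ and the initial data, but not on $t\in[0,T)$.

## 4. The modified potential and the energy bound

For $d=4,5$, the energy controls $F(v+z)-F(v)$ in $L^2$. For $d=3$ it does not control the term $5v^4z$, so we move most of that term into the potential. A solution of $\ddot v+v^5=0$ with amplitude $\lambda$ oscillates on the time scale $\lambda^{-2}$, and this is the scale at which we mollify $z$.

The construction is a pointwise substitute for the integration by parts in time in [OP16]. It is analogous to the frequency-dependent mollification of coefficients in [CDS]. A related splitting by amplitude, inside a Littlewood–Paley argument, appears in [SX].

Put $a=(d-1)/2$.

**Lemma 3.** *There are a $C^1$ function $W(t,x,\lambda)$ on $[0,T]\times\mathbb T^d\times\mathbb R$ and a function $k\in L^1(0,T)$, $k\geq 1$, such that*
$$W\asymp1+|\lambda|^{p+1},\qquad |W_t|+|\nabla_xW|\lesssim W,\qquad |W_\lambda|\lesssim1+|\lambda|^p, \tag{6}$$
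$$(d+1)W-a\lambda W_\lambda\le C, \tag{7}$$
*and, for almost every $t$ and all $f\in L^{2p}(\mathbb T^d)$,*
$$\|W_\lambda(t,\cdot,f)-F(f+z(t))\|_2\le k(t)\Big(\int W(t,x,f(x))\,dx\Big)^{1/2}. \tag{8}$$

*Proof.* We take
$$W=C_0+\frac{|\lambda|^{p+1}}{p+1}+A(t,x,\lambda),$$
where $C_0$ is a large constant and $A=0$ for $d=4,5$.

For $d=3$, let $z^\mu$ be the convolution of $z$ in $(t,x)$ with a standard mollifier at scale $\langle\mu\rangle^{-2}$. Since $z\in C^{1/2}$,
$$|z^\mu|\lesssim1,\qquad |z-z^\mu|\lesssim\langle\mu\rangle^{-1},\qquad |\nabla_{t,x}z^\mu|\lesssim\langle\mu\rangle.$$
Define
$$A(t,x,\lambda)=5\int_0^\lambda\mu^4z^\mu(t,x)\,d\mu.$$
Then $A$ is $C^1$, with $|A|+|\lambda A_\lambda|\lesssim|\lambda|^5$ and $|\nabla_{t,x}A|\lesssim\langle\lambda\rangle^6$.

In every dimension, (6) follows. So does (7), because $\frac{d+1}{p+1}-a=-\frac1d$ and hence
$$(d+1)W-a\lambda W_\lambda=-\tfrac1d|\lambda|^{p+1}+O(1+|\lambda|^p).$$

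It remains to check (8).

- For $d=3$, we have $(\lambda+z)^5-W_\lambda=5\lambda^4(z-z^\lambda)+O(\langle\lambda\rangle^3)=O(\langle\lambda\rangle^3)=O(W^{1/2})$.
- For $d=4$, we have $(\lambda+z)^3-W_\lambda=O(\langle\lambda\rangle^2)=O(W^{1/2})$.
- For $d=5$, Hölder's inequality and $\int W\gtrsim1$ give
$$\|F(f+z)-F(f)\|_2\lesssim\|z\|_{10}\|f\|_{10/3}^{4/3}+\|z\|_{14/3}^{7/3}\lesssim\big(1+\|z\|_{10}^{7/3}\big)\Big(\int W\Big)^{1/2}.$$

So $k$ can be taken constant for $d=3,4$, and equal to $C(1+\|z(t)\|_{10}^{7/3})$ for $d=5$. ∎

From now on, $W$ and its partial derivatives $W_t,\nabla_xW,W_\lambda$ are evaluated at $(t,x,v(t,x))$. Equation (1) becomes
$$\Box v+W_\lambda=R,\qquad R:=W_\lambda-F(v+z). \tag{9}$$

Regard $v$ as a periodic function of $x\in\mathbb R^d$, and set
$$e=\tfrac12(v_t^2+|\nabla v|^2)+W,\qquad \ell=e-v_t^2,\qquad Y=x\cdot\nabla v+av,$$
$$Q=te+v_tY,\qquad P=(tv_t+Y)\nabla v-x\ell.$$

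**Lemma 4.** *The following identities hold in distributions on $(0,T)\times\mathbb R^d$:*
$$\partial_te-\operatorname{div}(v_t\nabla v)=Rv_t+W_t, \tag{10}$$
$$\partial_tQ-\operatorname{div}P=(d+1)W-avW_\lambda+R\,(tv_t+Y)+tW_t+x\cdot\nabla_xW. \tag{11}$$

*Proof.* First let $v$ be any smooth function, and define $R$ as $\Box v+W_\lambda$. Multiplying by $v_t$ gives (10). Multiplying by $x\cdot\nabla v$ and by $v$ gives
$$\partial_t(v_t\,x\cdot\nabla v)-\operatorname{div}\big((x\cdot\nabla v)\nabla v-x\ell\big)=d\,\ell-|\nabla v|^2+R\,x\cdot\nabla v+x\cdot\nabla_xW,$$
$$\partial_t(vv_t)-\operatorname{div}(v\nabla v)=v_t^2-|\nabla v|^2-vW_\lambda+Rv.$$
Add $t$ times (10), the first of these identities, and $a$ times the second. This gives (11), since
$$e+d\,\ell-|\nabla v|^2+a(v_t^2-|\nabla v|^2)=(d+1)W.$$

For our solution, apply this to space-time mollifications $v_n$ of $v$. On compact subintervals of $(0,T)$,
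$$(v_n,\partial_tv_n)\to(v,v_t)\text{ in }C_t\mathcal H^1,\qquad v_n\to v\text{ in }X,\qquad \Box v_n\to\Box v\text{ in }L^1_tL^2_x.$$
By (6) and dominated convergence along a subsequence, the corresponding $W$, $W_t$ and $\nabla_xW$ converge in $L^1_{t,x}$, and $W_\lambda$ converges in $L^1_tL^2_x$. Hence $R$ also converges in $L^1_tL^2_x$. Thus all densities, fluxes and right-hand sides converge in $L^1_{\rm loc}$. ∎

The densities $e$ and $Q$ are continuous in time with values in $L^1_{\rm loc}$. So their integrals against smooth cutoffs are locally absolutely continuous in time, with derivatives given by (10) and (11).

Let $E(t)=\int_{\mathbb T^d}e\,dx$. By (10), (6) and (8), we have $E'\le CkE$. Gronwall's inequality gives
$$\sup_{0\le t<T}E(t)<\infty. \tag{12}$$
In particular, $(v,v_t)$ is bounded in $\mathcal H^1$. Moreover, with $h=Ck\in L^1(0,T)$,
$$1+\|R(t)\|_2+\|(Rv_t+W_t)(t)\|_1\le h(t). \tag{13}$$

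## 5. The potential energy does not concentrate

**Lemma 5.** *For every $x_0\in\mathbb T^d$,*
$$\lim_{\rho\downarrow0}\ \limsup_{t\uparrow T}\int_{|x-x_0|<\rho}|v(t,x)|^{p+1}\,dx=0.$$

*Proof.* Replace $(t,x)$ by $(T-t,x_0+x)$ in $v$, $W$, $R$ and $h$. This preserves the equation $\Box v+W_\lambda=R$, and therefore Lemma 4. It also preserves (6), (7), (12) and (13). We now study the limit $t\downarrow0$ near $x=0$. We take $t<\min(1,T)$ and $0\le\rho\le1$, so all balls below embed in the torus.

**Step 1: outside the cone $|x|\le t$.** Let $\psi:\mathbb R\to[0,1]$ be smooth and nonincreasing, equal to one on $(-\infty,0]$ and to zero on $[2,\infty)$. By (10) and (13),
$$\frac d{dt}\int\psi(|x|-t)\,e\,dx\ge-\int\psi'(|x|-t)\Big(e+v_t\frac{x}{|x|}\cdot\nabla v\Big)dx-h(t)\ge-h(t).$$
Integrate in time and let $\psi$ tend to the indicator of $(-\infty,\rho]$. It follows that
$$M(t,\rho)=\int_{|x|<t+\rho}e\,dx+\int_0^th(\tau)\,d\tau$$
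is nondecreasing in $t$. Let $M(\rho)\ge 0$ be its limit as $t\downarrow0$.

We have $M(0)\le M(\rho)\le M(t,\rho)$. Letting first $\rho\downarrow0$ and then $t\downarrow0$ shows that $M(\rho)\to M(0)$. Therefore
$$\lim_{\rho\downarrow0}\ \lim_{t\downarrow0}\int_{t<|x|<t+\rho}e\,dx=\lim_{\rho\downarrow0}\big(M(\rho)-M(0)\big)=0. \tag{14}$$

For any measurable $D\subset\{|x|<2t\}$, Hölder's inequality gives
$$t^{-2}\int_Dv^2\,dx\lesssim\Big(\int_De\,dx\Big)^{2/(p+1)}. \tag{15}$$
For fixed $\rho>0$ we have $2t<t+\rho$ when $t$ is small. So (14) and (15) imply
$$\alpha(t):=\int_{t<|x|<2t}\Big(e+\frac{v^2}{t^2}\Big)dx\longrightarrow0\qquad(t\downarrow0). \tag{16}$$

**Step 2: inside the cone.** Fix a smooth $\chi:\mathbb R^d\to[0,1]$, supported in $\{|x|<2\}$ and equal to one on $\{|x|\le1\}$. Put
$$J(t)=\int\chi(x/t)\,Q\,dx.$$
The first derivatives of $\chi(x/t)$ in $t$ and $x$ are $O(1/t)$ and are supported in $t\le|x|\le2t$. On $|x|\le2t$ we have
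$$|Q|+|P|+t^{-1}|\operatorname{div}(xv^2)|\lesssim t\Big(e+\frac{v^2}{t^2}\Big). \tag{17}$$

We first bound $J$ from above. By (12), (15) and (17),
$$|J(t)|\lesssim t,\qquad \|tv_t+Y\|_{L^2(|x|<2t)}\lesssim t.$$
Test (11) against $\chi(x/t)$. By (17), the terms in which a derivative falls on the cutoff are $O(\alpha(t))$. By (7), the term $(d+1)W-avW_\lambda$ contributes at most $Ct^d$. By (6), (12) and (13), the remaining terms contribute at most $Cth(t)$. Thus $J'\le C(\alpha+th)$. Since $J(0+)=0$,
$$\frac{J(t)}t\le\frac Ct\int_0^t\alpha(\tau)\,d\tau+C\int_0^th(\tau)\,d\tau=o(1). \tag{18}$$

Next we bound $J$ from below. For $|x|\le t$,
$$Y^2=(x\cdot\nabla v)^2+a\operatorname{div}(xv^2)-a(d-a)v^2\le t^2|\nabla v|^2+a\operatorname{div}(xv^2).$$
Also $\frac t2v_t^2+v_tY\ge-\frac{Y^2}{2t}$. Together these give
$$Q+\frac a{2t}\operatorname{div}(xv^2)\ge tW\qquad\text{for }|x|\le t.$$
Integrate the left side against $\chi(x/t)$, using (17) on the annulus $t<|x|<2t$. We obtain
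$$t\int_{|x|<t}W\,dx\le J(t)-\frac a{2t}\int v^2\,x\cdot\nabla\big[\chi(x/t)\big]\,dx+Ct\alpha(t)\le J(t)+Ct\alpha(t).$$

By (16) and (18), $\int_{|x|<t}W\,dx\to0$. Since $|v|^{p+1}\lesssim W\le e$, this and (14) prove the lemma. ∎

## 6. End of the proof

We return to the original coordinates. We first show that, near time $T$, the function $v(t)$ is a bounded function plus a function that is small in $L^{p+1}$. This is an elementary form of Lions' principle [L] that compactness in the Sobolev embedding can fail only by concentration at points.

Let $\eta>0$. By Lemma 5 and compactness, there are a time $t_0<T$ and finitely many open balls $B$ covering $\mathbb T^d$ such that
$$\|v(t)\|_{L^{p+1}(B)}\le\eta\qquad(t_0\le t<T).$$
Partition $\mathbb T^d$ into equal cubes $U$, so small that each lies in one of these balls. Write $v=b+w$, where on each cube $b(t)$ equals the mean of $v(t)$ over that cube. For $t_0\le t<T$, Jensen's inequality gives
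$$\|b\|_\infty\le C_\eta,\qquad \|w\|_r\le2\|v\|_r,\qquad \|w\|_{L^{p+1}(U)}\le2\eta.$$
The Poincaré–Sobolev inequality gives $\|w\|_{L^{p+1}(U)}\le C_d\|\nabla v\|_{L^2(U)}$. By scaling, its constant does not depend on the size of $U$. Hence, by (12),
$$\|w\|_{p+1}^{p+1}\le(2\eta)^{p-1}\sum_U\|w\|_{L^{p+1}(U)}^2\le C\eta^{p-1},$$
with $C$ independent of $\eta$.

Apply (3) to $w$, and recall that $q<p$. Taking $\eta$ small, we find that for every $\varepsilon>0$ there are $t_0<T$ and $C_\varepsilon$ such that
$$\|v(t)\|_{2p}^p\le\varepsilon\|v(t)\|_r^q+C_\varepsilon\qquad\text{for almost every }t\in[t_0,T). \tag{19}$$

For $\max(t_0,T-1)\le t_1\le t<T$, put $N(t)=\|v\|_{L^q([t_1,t];L^r)}$. This function is finite and continuous, and $N(t_1)=0$. By (4), (12) and (19),
$$N(t)\le K\Big(1+\varepsilon N(t)^q+\int_{t_1}^T\big(C_\varepsilon+\|z(\tau)\|_{2p}^p\big)\,d\tau\Big),$$
where $K$ does not depend on $\varepsilon$, $t_1$ or $t$.

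Choose $\varepsilon=(4K)^{-q}$. Then choose $t_1$ so close to $T$ that the integral is at most one. Now $N(t)\le4K$ implies $N(t)\le3K$. By continuity, $N(t)\le3K$ for all $t\in[t_1,T)$.

Integrating (19) over $[t_1,T)$ gives $v\in X([t_1,T))$, and hence (5). This contradicts $T<\infty$, and proves Theorems 2 and 1. ∎

## References

Apart from the linear estimate in [KT], these works are cited only for credit and comparison.

- [B] J. Bourgain, *Invariant measures for the 2D-defocusing nonlinear Schrödinger equation*, Comm. Math. Phys. 176 (1996).
- [BG] H. Bahouri, P. Gérard, *High frequency approximation of solutions to critical nonlinear wave equations*, Amer. J. Math. 121 (1999).
- [BLL] E. Brun, G. Li, R. Liu, *Global well-posedness of the energy-critical stochastic nonlinear wave equations*, arXiv:2309.14946.
- [BT08] N. Burq, N. Tzvetkov, *Random data Cauchy theory for supercritical wave equations I: local theory*, Invent. Math. 173 (2008).
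- [BT14] N. Burq, N. Tzvetkov, *Probabilistic well-posedness for the cubic wave equation*, J. Eur. Math. Soc. 16 (2014).
- [BTT] N. Burq, L. Thomann, N. Tzvetkov, *Global infinite energy solutions for the cubic wave equation*, arXiv:1210.2086.
- [CDS] F. Colombini, E. De Giorgi, S. Spagnolo, *Sur les équations hyperboliques avec des coefficients qui ne dépendent que du temps*, Ann. Scuola Norm. Sup. Pisa 6 (1979).
- [G] M. Grillakis, *Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity*, Ann. of Math. 132 (1990).
- [KT] M. Keel, T. Tao, *Endpoint Strichartz estimates*, Amer. J. Math. 120 (1998).
- [L] P.-L. Lions, *The concentration-compactness principle in the calculus of variations. The limit case, I*, Rev. Mat. Iberoamericana 1 (1985).
- [N] K. Nakanishi, *Scattering theory for the nonlinear Klein–Gordon equation with Sobolev critical power*, Int. Math. Res. Not. (1999).
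- [OP16] T. Oh, O. Pocovnicu, *Probabilistic global well-posedness of the energy-critical defocusing quintic nonlinear wave equation on $\mathbb R^3$*, J. Math. Pures Appl. 105 (2016).
- [OP17] T. Oh, O. Pocovnicu, *A remark on almost sure global well-posedness of the energy-critical defocusing nonlinear wave equations in the periodic setting*, Tohoku Math. J. 69 (2017); arXiv:1508.00826.
- [P] O. Pocovnicu, *Almost sure global well-posedness for the energy-critical defocusing nonlinear wave equation on $\mathbb R^d$, $d=4$ and $5$*, J. Eur. Math. Soc. 19 (2017).
- [S] M. Struwe, *Globally regular solutions to the $u^5$ Klein–Gordon equation*, Ann. Scuola Norm. Sup. Pisa 15 (1988).
- [SS93] J. Shatah, M. Struwe, *Regularity results for nonlinear wave equations*, Ann. of Math. 138 (1993).
- [SS94] J. Shatah, M. Struwe, *Well-posedness in the energy space for semilinear wave equations with critical growth*, Int. Math. Res. Not. (1994).
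- [SX] C. Sun, B. Xia, *Probabilistic well-posedness for supercritical wave equations with periodic boundary condition on dimension three*, Illinois J. Math. 60 (2016); arXiv:1508.00228.
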